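\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rmq}[theorem]{Remark}

\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\A{{\mathcal A}}
\def\U{{\mathcal U}}
\def\R{{\mathcal R}}
\def\B{{\mathcal B}}
\def\CC{{\mathcal C}}
\def\un{{\mathbf 1}}
\def\Hom{{\rm Hom}}
\def\End{{\rm End}}

\title[A cluster algebra without monoidal categorification]{A non-simply-laced cluster algebra without monoidal categorification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We exhibit a skew-symmetrizable $8\times 8$ matrix $B$ such that neither the coefficient-free cluster algebra $\A(B)$, nor the upper cluster algebra $\U(B)$, nor any ring between them has a monoidal categorification over any field. Positivity is not the obstruction: $B$ is non-singular and has a green-to-red sequence, so that $\U(B)$ has a basis with non-negative structure constants containing the cluster monomials. No duality and no $R$-matrices are assumed. As a second application of the method, we prove that the bracelet basis of an unpunctured surface other than a disc is not the basis of simple objects of a monoidal categorification.
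\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}

One of the aims of Fomin and Zelevinsky in defining cluster algebras was to understand the multiplication of dual canonical bases \cite{FZ1}. Hernandez and Leclerc proposed to explain this multiplication by \emph{monoidal categorifications}: the cluster algebra should be the Grothendieck ring of an abelian monoidal category in which the cluster monomials are classes of simple objects \cite{HL}.

Such categorifications are now known for many simply-laced cluster algebras. They come from quiver varieties, quiver Hecke algebras, quantum affine algebras and affine Grassmannians \cite{Nakajima,KQ,Qin17,KKKO18,KKOP,CW}.

Non-simply-laced cluster algebras are often studied by folding simply-laced ones. Dupont showed that the cluster algebra of a quotient matrix embeds in a quotient of the original algebra when the group action is admissible and stable \cite{Dupont}. Demonet obtained additive categorifications from group actions \cite{Demonet}, and Jung and Oh recently treated the folding of cluster algebras of positive braids \cite{JO}. Some matrices have no global unfolding \cite{LZ}. Nevertheless, the main numerical consequences of a monoidal categorification hold for them too. Gross, Hacking, Keel and Kontsevich proved Laurent positivity for all skew-symmetrizable matrices and constructed theta functions with non-negative structure constants \cite{GHKK}. Qin constructed analogues of the dual canonical basis for almost all known cluster algebras from Lie theory, simply-laced or not \cite{Qin24}. One may therefore hope that a monoidal categorification exists as soon as a positive basis does.

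In this paper, we show that this is false. We give a coefficient-free cluster algebra of rank $8$ whose upper cluster algebra has a basis of theta functions and such that no ring between the two has a monoidal categorification. We know of no earlier example in which a positive basis exists and a categorification does not.

The example consists of a Kronecker quiver to which vertices of weights $1$, $2$ and $3$ are attached. Let $z$ be the imaginary element of the Kronecker cluster algebra. We first show that, up to monomial factors, these three vertices force
$$z,\qquad z^2-2,\qquad z^3-3z$$
to be classes of simple objects. We then show that they cannot all be. Quantum $SL_2$ suggests why: there, $z^2-2$ is a simple character when the quantum integer $[2]$ vanishes and $z^3-3z$ is a simple character when $[3]$ vanishes, and these two conditions are incompatible. An arbitrary monoidal category has no quantum parameter and no duals, so the main step is to construct evaluation and coevaluation maps from Jordan--H\"older multiplicities alone.

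The same obstruction applies to bracelet bases of surfaces. These have non-negative structure constants by a theorem of Thurston \cite{Thurston}, which raised the question of their categorification.

Section \ref{section:preliminaries} fixes the definitions. In section \ref{section:example}, we define the matrix and determine the simple classes that it forces. In section \ref{section:obstruction}, we prove the categorical obstruction and the main result (Theorems \ref{theorem:obstruction} and \ref{theorem:main}). Section \ref{section:bracelets} contains the application to surfaces.

\section{Preliminaries}\label{section:preliminaries}

\subsection{Cluster algebras}

We write $[a]_+=\max(a,0)$. Let $B=(b_{ij})$ be a skew-symmetrizable matrix and let $(v_i)$ be a cluster. Mutation in direction $p$ replaces $v_p$ by
$$v_p'=v_p^{-1}\Big(\prod_i v_i^{[b_{ip}]_+}+\prod_i v_i^{[-b_{ip}]_+}\Big).$$
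It changes the signs in the $p$-th row and column of $B$, and it replaces every other entry $b_{ij}$ by
$$b_{ij}+[b_{ip}]_+[b_{pj}]_+-[-b_{ip}]_+[-b_{pj}]_+.$$
The \emph{cluster algebra} $\A(B)$ is the ring generated by all cluster variables. The \emph{upper cluster algebra} $\U(B)$ is the ring of rational functions which are Laurent polynomials over $\Z$ in every cluster \cite{BFZ}. By the Laurent phenomenon \cite{FZ1}, $\A(B)\subset\U(B)$. A \emph{cluster monomial} is a monomial in the variables of one cluster.

The next statement is only needed to show that our example has a positive basis. Set $\hat y_j=\prod_i v_i^{b_{ij}}$ in the initial seed.

\begin{theorem}[\cite{FZ4,GHKK,QinTrop}]\label{theorem:theta}
Assume that $\det B\neq 0$.
\begin{enumerate}
\item Every cluster variable can be written uniquely as $v^gF(\hat y)$, where $F$ is a polynomial with constant term $1$. The exponent $g$ is its \emph{$g$-vector}.
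\item Assume that $B$ has a \emph{green-to-red sequence}, that is, that the $g$-vectors of some cluster are the negatives of the standard basis vectors. Then the theta functions form a $\Z$-basis of $\U(B)$ which contains the cluster monomials and has non-negative structure constants.
\end{enumerate}
\end{theorem}

We denote by $T_d$ the Chebyshev polynomial defined by $T_d(t+t^{-1})=t^d+t^{-d}$. Thus $T_1(z)=z$ and
\begin{equation}\label{eq:chebyshev}
z^2=T_2(z)+2,\qquad zT_2(z)=T_3(z)+z,\qquad z^3=T_3(z)+3z.
\end{equation}

\subsection{Monoidal categorifications}

Let $k$ be any field. By an \emph{abelian monoidal category}, we mean an essentially small $k$-linear abelian category $\CC$ whose objects have finite length, with a monoidal product which is $k$-bilinear and exact in each variable, and whose unit satisfies $\End(\un)=k$. The classes of the simple objects form a $\Z$-basis of the Grothendieck ring $K_0(\CC)$. An element of $K_0(\CC)$ is \emph{effective} if it is the class of an object.

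\begin{defi}
Let $\R$ be a ring with $\A(B)\subset\R\subset\U(B)$. A \emph{monoidal categorification} of $\R$ is an abelian monoidal category $\CC$ with a ring isomorphism $K_0(\CC)\simeq\R$ under which every cluster monomial is the class of a simple object.
\end{defi}

Hernandez and Leclerc also require that every real simple object correspond to a cluster monomial. We shall not need this. The following observation is theirs.

\begin{lem}[\cite{HL}]\label{lem:HL}
In a monoidal categorification, every effective element has non-negative Laurent coefficients in every cluster.
\end{lem}
\begin{proof}
Multiply the element by a monomial of the cluster which clears its denominator. The product is effective, and its expansion in monomials is its expansion in classes of simple objects.
\end{proof}

Given a simple object $S$, we denote by $\CC_S$ the quotient of $\CC$ by the Serre subcategory of objects having no composition factor isomorphic to $S$. The quotient functor $M\mapsto\overline M$ is exact and every subobject of $\overline M$ comes from a subobject of $M$. The object $\overline S$ is simple and has the same endomorphism ring as $S$.

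\section{A Kronecker quiver with weighted vertices}\label{section:example}

\subsection{The exchange matrix}

From now on, $B$ is the following matrix, whose rows and columns are indexed by $x,y,w_1,w_2,w_3,m_1,m_2,m_3$ in this order:
$$B=\left[\begin{array}{rr|rrr|rrr}
0&2&-1&-2&-3&0&0&0\\
-2&0&1&2&3&0&0&0\\ \hline
1&-1&0&0&0&-1&0&0\\
1&-1&0&0&0&0&-1&0\\
1&-1&0&0&0&0&0&-1\\ \hline
0&0&1&0&0&0&0&0\\
0&0&0&1&0&0&0&0\\
0&0&0&0&1&0&0&0
\end{array}\right].$$
The matrix ${\rm diag}(1,1,1,2,3,1,2,3)\,B$ is skew-symmetric and $\det B=4$. We denote the initial cluster by $(x_0,x_1,w_1,w_2,w_3,m_1,m_2,m_3)$ and we set
$$c=w_1w_2w_3,\qquad \mu=m_1m_2m_3.$$

\begin{rmq}
Let $Q$ be the quiver with two arrows $x\to y$ and arrows $y\to a_i\to x$, $b_i\to a_i$ for $1\le i\le 6$. Let $G=\Z/6\Z$ permute the indices $i$ with orbits of sizes $1$, $2$ and $3$. Then $-B^T$ is the quotient matrix $B_Q/G$ of \cite{Dupont}. Also, the principal submatrix of $B$ on $x,y,w_2,w_3$ becomes, after mutation at $w_2$, an oriented $4$-cycle with weights $2,2,3,3$. Matrices of this form are given in \cite{LZ} as examples without global unfolding.
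\end{rmq}

Mutation of $B$ at $x$ or at $y$ has the same effect as exchanging these two indices. We therefore have clusters
$$\Sigma_n=(x_n,x_{n+1},w_1,w_2,w_3,m_1,m_2,m_3),\qquad x_{n-1}x_{n+1}=x_n^2+c,$$
for all $n\in\Z$. The element
$$z=\frac{x_n^2+x_{n+1}^2+c}{x_nx_{n+1}}=\frac{x_{n-1}+x_{n+1}}{x_n}=\frac{x_n+x_{n+2}}{x_{n+1}}$$
does not depend on $n$.

\subsection{Imaginary exchange relations}

For $d\in\{1,2,3\}$, we set
\begin{equation}\label{eq:ud}
u_d=\frac{1+m_dT_d(z)+m_d^2}{w_d}.
\end{equation}
The submatrix on $x,y,w_d$ is of affine type, and \eqref{eq:ud} is an imaginary exchange relation of the kind studied by Reading and Stella \cite{RS}. We check directly that $u_d$ is a cluster variable.

\begin{lem}\label{lem:mutations}
Fix $d\in\{1,2,3\}$ and set $\xi_n=(x_n+m_dx_{n+d})/w_d$. For every $n$, some sequence of mutations at $x,y,w_d$ leads, up to relabelling, to the following seed. Its cluster is obtained from $\Sigma_0$ by replacing $(x_0,x_1,w_d)$ by $(\xi_n,\xi_{n+1},u_d)$. Its matrix is obtained from $B$ by changing the signs of the two entries linking $w_d$ and $m_d$.
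\end{lem}
\begin{proof}
Write $w=w_d$, $m=m_d$ and $e=c/w$. Under mutations at $x,y,w$, the two rows $w_l$ with $l\neq d$ remain equal in the first five columns, and the rows $m_l$ with $l\neq d$ do not change. We thus record a column by its entries in the rows $x,y,w,m,w_l$. The table lists the successive directions of mutation, the corresponding column just before the mutation, and the new variable. We have set
$$h=x_0^3+m(3x_0x_1x_2-x_1^3)+m^2x_2^3.$$
$$\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|l|l}
d&\textrm{direction}&\textrm{column}&\textrm{new variable}\\ \hline
1&w&(-1,1,0,1,0)&(x_0+mx_1)/w=\xi_0\\
 &x&(0,-1,-1,1,1)&(x_1\xi_0+me)/x_0=\xi_1\\
 &y&(-1,0,1,1,0)&(\xi_1+m\xi_0)/x_1=u_1\\ \hline
2&w&(-2,2,0,1,0)&w'=(x_0^2+mx_1^2)/w\\
 &x&(0,0,-1,1,1)&(w'+me)/x_0=\xi_0\\
 &y&(0,0,1,0,-1)&(w'+e)/x_1=\xi_{-1}\\
 &w&(-2,2,0,1,0)&(\xi_0^2+m\xi_{-1}^2)/w'=u_2\\ \hline
3&w&(-3,3,0,1,0)&w'=(x_0^3+mx_1^3)/w\\
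 &x&(0,1,-1,1,1)&x'=(w'+mex_1)/x_0=(x_0^2+mx_1x_2)/w\\
 &y&(1,0,0,0,-1)&(x'+e)/x_1=\xi_{-1}\\
 &w&(-3,0,0,2,3)&w''=(x'^3+m^2e^3)/w'=h/w^2\\
 &x&(0,1,-1,1,1)&(w''+me\xi_{-1})/x'=\xi_0\\
 &w&(-3,3,0,1,0)&(\xi_0^3+m\xi_{-1}^3)/w''=u_3
\end{array}$$
The last equality for $d=2$ and the last three for $d=3$ amount to
\begin{align*}
(x_0+mx_2)^2+m(x_{-1}+mx_1)^2&=(x_0^2+mx_1^2)(1+mT_2(z)+m^2),\\
(x_0^2+mx_1x_2)^3+m^2c^3&=(x_0^3+mx_1^3)\,h,\\
h+mc(x_{-1}+mx_2)&=(x_0^2+mx_1x_2)(x_0+mx_3),\\
(x_0+mx_3)^3+m(x_{-1}+mx_2)^3&=h\,(1+mT_3(z)+m^2).
\end{align*}
These become polynomial identities in $x_0,x_1,z,m$ after substituting $c=x_0x_2-x_1^2$, $x_{-1}=zx_0-x_1$, $x_3=zx_2-x_1$ and $x_2=zx_1-x_0$. The other equalities follow at once from $x_{n-1}x_{n+1}=x_n^2+c$ and $x_0+x_2=zx_1$.

At the end of the sequence, the mutation rule gives the columns
$$\begin{array}{c|cccc}
&x&y&w&w_l\\ \hline
d=1&(0,-1,2,0,-1)&(1,0,-1,-1,0)&(-2,1,0,0,1)&(l,0,-l,0,0)\\
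d=2,3&(0,2,-1,0,-1)&(-2,0,1,0,1)&(d,-d,0,-1,0)&(l,-l,0,0,0)
\end{array}$$
and the other columns are determined by skew-symmetrizability. This is the required seed, with $n=0$ if $d=1$ and $n=-1$ if $d=2,3$.

To reach the other values of $n$, write $z=\lambda+\lambda^{-1}$ and $x_n=\alpha\lambda^n+\beta\lambda^{-n}$ in a field extension, so that $c=\alpha\beta(\lambda-\lambda^{-1})^2$. Passing from $x_n$ to $\xi_n$ multiplies $\alpha$ by $(1+m\lambda^d)/w$ and $\beta$ by $(1+m\lambda^{-d})/w$. Hence $\xi_{n-1}\xi_{n+1}=\xi_n^2+eu_d$. These are the Kronecker exchange relations of the new seed.
\end{proof}

\begin{prop}\label{prop:theta}
The matrix $B$ has a green-to-red sequence. In particular, $\U(B)$ has a basis with non-negative structure constants which contains the cluster monomials.
\end{prop}
\begin{proof}
The sequence $(\xi_n)$ satisfies $\xi_{n-1}+\xi_{n+1}=z\xi_n$, and the entries linking $w_l$ and $m_l$ for $l\neq d$ play no role in Lemma \ref{lem:mutations}. We may thus apply the lemma for $d=1,2,3$ in turn, and then mutate at $m_1,m_2,m_3$. We obtain the cluster consisting of $\Xi_{-2},\Xi_{-1}$, the $u_d$ and the $m_d^*$, where
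$$\Xi_n=\frac1c\sum_{J\subset\{1,2,3\}}\Big(\prod_{d\in J}m_d\Big)\,x_{n+\sum_{d\in J}d},\qquad m_d^*=\frac{1+u_d}{m_d}.$$
We have $\hat y_x=c/x_1^2$, $\hat y_y=x_0^2/c$, $\hat y_{w_d}=m_d(x_1/x_0)^d$ and $\hat y_{m_d}=1/w_d$. Setting $m_1=m_2=m_3=0$ thus amounts to setting all the $\hat y_{w_d}$ to zero. It sends $\Xi_{-2}$, $\Xi_{-1}$, $u_d$ and $m_dm_d^*$ respectively to
$$x_0^{-1}\big(1+\hat y_x(1+\hat y_y)^2\big),\qquad x_1^{-1}(1+\hat y_y),\qquad w_d^{-1},\qquad 1+\hat y_{m_d}.$$
The $g$-vectors are therefore the negatives of the standard basis vectors, and Theorem \ref{theorem:theta} applies.
\end{proof}

\subsection{Forced simple objects}\label{subsection:forced}

For Laurent polynomials in a given cluster, we write $f\le g$ if $g-f$ has non-negative coefficients. The next lemma is a form of a result of Sherman and Zelevinsky \cite{SZ}. We include a short proof.

\begin{lem}\label{lem:atomic}
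Let $d\ge1$ and let $f$ be a Laurent polynomial over $\Z$ in both $\Sigma_0$ and $\Sigma_2$. If $0\le f\le T_d(z)$ in both clusters, then $f=0$ or $f=T_d(z)$.
\end{lem}
\begin{proof}
Set $t_n=x_{n+1}/x_n$. Each monomial of $T_d(z)$ in $\Sigma_n$ is a product of factors $t_n^{\pm1}$ and $c/(x_nx_{n+1})=z-t_n-t_n^{-1}$. Hence $f\in\Z[z][t_n^{\pm1}]$ for $n=0,2$. The elements $z$ and $t_0$ are algebraically independent and
$$t_2=\frac{(z^2-1)t_0-z}{zt_0-1}.$$
View $f$ as a rational function of $t_0$ over $\Q(z)$. Its poles lie both in $\{0,\infty\}$ and in $\{1/z,\,z/(z^2-1)\}$, so it has none. Thus $f\in\Z[z]$.

Setting $c=0$ in $\Sigma_0$ sends $z$ to $t_0+t_0^{-1}$, and so is injective on $\Z[z]$. The image of $f$ is invariant under $t_0\mapsto t_0^{-1}$ and lies between $0$ and $t_0^d+t_0^{-d}$. It is therefore equal to one of them.
\end{proof}

For the rest of this section, we assume that $\CC$ is a monoidal categorification of a ring $\R$ with $\A(B)\subset\R\subset\U(B)$. Multiplication by $\mu$ need not preserve simplicity, so we consider
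$$\B=\{f\in\R[\mu^{-1}] \ : \ \mu^nf \textrm{ is the class of a simple object for all large } n\}.$$
This set contains the variables $x_n$, $w_d$, $u_d$ and the Laurent monomials in $m_1,m_2,m_3$. By Lemma \ref{lem:HL}, its elements have non-negative Laurent coefficients in every $\Sigma_n$.

\begin{lem}\label{lem:stablebasis}
The set $\B$ is a $\Z$-basis of $\R[\mu^{-1}]$ with non-negative structure constants. Multiplication by $m_d$ permutes it.
\end{lem}
\begin{proof}
Multiplication by a large power of $\mu$ sends a finite subset of $\B$ to distinct simple classes, so $\B$ is linearly independent. It is clearly stable under $\mu^{\pm1}$.

Let $f$ be effective. The length of an object of class $\mu^nf$ is non-decreasing in $n$. By Lemma \ref{lem:HL}, it is bounded by the sum of the Laurent coefficients of $f$ in $\Sigma_0$. Once it is maximal, the classes of the composition factors lie in $\B$. Thus $f\in\N\B$. It follows that $\B$ spans $\R[\mu^{-1}]$ and that $\B\cdot\B\subset\N\B$. Finally, multiplication by $m_d$ and by $m_d^{-1}$ both preserve $\N\B$, so they permute $\B$.
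\end{proof}

\begin{prop}\label{prop:forced}
The elements $z$, $T_2(z)$ and $T_3(z)$ belong to $\B$. The coefficient of $1$ in the expansion of $z\,x_0x_1u_1u_2u_3$ in $\B$ is equal to $1$.
\end{prop}
\begin{proof}
The product $w_du_d=1+m_dT_d(z)+m_d^2$ is a sum of elements of $\B$. Each summand has the form $f_0+m_df_1+m_d^2f_2$, where $f_0,f_2\in\{0,1\}$ and $0\le f_1\le T_d(z)$ in every $\Sigma_n$. By Lemma \ref{lem:atomic}, one summand has $f_1=T_d(z)$. Dividing it by $m_d$, we get an element
$$\ell_d=T_d(z)+\alpha_d\in\B,\qquad \alpha_d\in\{0,\ m_d,\ m_d^{-1},\ m_d+m_d^{-1}\}.$$
By \eqref{eq:chebyshev},
$$\ell_1^2=\ell_2+2\alpha_1\ell_1+(2-\alpha_2-\alpha_1^2).$$
The elements $\ell_2$, $m_1^{\pm1}\ell_1$ and the Laurent monomials in the $m_d$ are distinct elements of $\B$. Thus $2-\alpha_2-\alpha_1^2$ has non-negative coefficients, which forces $\alpha_1=\alpha_2=0$. Now $\ell_1\ell_2=\ell_3+\ell_1-\alpha_3$, and so $\alpha_3=0$.

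For the second assertion, write
$$z\,x_0x_1u_1u_2u_3=(x_0^2+x_1^2)u_1u_2u_3+\prod_{d=1}^3\big(1+m_dT_d(z)+m_d^2\big).$$
By the first assertion, the right-hand side lies in $1+\N\B$, so the coefficient of $1$ is at least $1$. This coefficient is at most the constant term of the Laurent expansion in $\Sigma_0$. The part of that expansion which does not involve the $m_d$ is $(x_0^2+x_1^2)/c+1$, so the constant term is $1$.
\end{proof}

\section{An obstruction in monoidal categories}\label{section:obstruction}

We now prove a statement about monoidal categories in which cluster algebras play no role. We write $MN$ for $M\otimes N$ and $M^n$ for tensor powers, and we omit associativity constraints.

\begin{theorem}\label{theorem:obstruction}
Let $\CC$ be an abelian monoidal category such that $K_0(\CC)$ is a commutative domain. Let $P$ and $X$ be non-zero objects, let $\mu=[P]$, let $z\in K_0(\CC)[\mu^{-1}]$ and let $r\ge0$. The following three conditions cannot hold together for all large $n$:
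\begin{enumerate}
\item[(a)] $\mu^n$, $\mu^nz$, $\mu^nT_2(z)$ and $\mu^nT_3(z)$ are the classes of four pairwise non-isomorphic simple objects;
\item[(b)] $\End(P^n)=k$;
\item[(c)] the simple class $\mu^{n+r}$ has coefficient $1$ in $\mu^nz[X]$.
\end{enumerate}
\end{theorem}

We need some lemmas first. Until the end of the proof, we assume that (a), (b) and (c) hold for $n\ge n_0$. These conditions also hold in the opposite category, so that each statement below has a dual. As $K_0(\CC)$ is a domain, tensoring with a non-zero object is faithful.

\subsection{Subobjects of the tensor square}

For $n\ge n_0$, let $Z_n$ be the simple object of class $\mu^nz$. Comparing classes gives $PZ_n\simeq Z_{n+1}\simeq Z_nP$. By \eqref{eq:chebyshev}, the object $Z_aZ_b$ has length $3$. Its composition factors are $P^{a+b}$, twice, and the simple object of class $\mu^{a+b}T_2(z)$.

\begin{lem}\label{lem:stable}
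There is $N\ge n_0$ such that $W=Z_NZ_N$ has the following property. For all $n\ge0$, every subobject of $P^nW$ is of the form $P^nV$ with $V\subset W$, and every subobject of $WP^n$ is of the form $VP^n$ with $V\subset W$.
\end{lem}
\begin{proof}
Tensoring with $P$ on either side is exact and sends the composition factors of $Z_aZ_b$ to simple objects. The lengths of the socle and of the head of $Z_aZ_b$ are therefore non-decreasing in $a$ and in $b$. They are at most $3$, so we can choose $N$ such that they are constant for $a,b\ge N$.

Let $F$ be the functor of tensoring with $P^n$ on one side. Then $F$ sends the socle of $W$ onto the socle of $FW$. If the factor of multiplicity one is a subobject of $FW$, it thus comes from $W$. For the factor $E=P^{2N}$, the $k$-linear map
$$\Hom(E,W)\longrightarrow\Hom(FE,FW)$$
is injective, and by (b) both spaces have the same finite dimension. Hence every simple subobject of $FW$ comes from $W$. Dually, so does every subobject of length $2$.
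\end{proof}

We fix such an $N$ and set $Z=Z_N$, $W=ZZ$ and $E=P^{2N}$. Let $L$, $S$ and $L'$ be the simple objects of classes $\mu^{2N}T_2(z)$, $\mu^{3N}z$ and $\mu^{3N}T_3(z)$. Then $EZ\simeq S\simeq ZE$, and \eqref{eq:chebyshev} gives
\begin{equation}\label{eq:factors}
[W]=[L]+2[E],\qquad [LZ]=[ZL]=[L']+[S],\qquad [Z^3]=[L']+3[S].
\end{equation}
The next lemma is the only place where (c) is used.

\begin{lem}\label{lem:descent}
Let $A$ be a quotient of $W$ with $[A]=2[E]$. Every subobject of $AZ$ is of the form $A'Z$ with $A'\subset A$, and every subobject of $ZA$ is of the form $ZA'$ with $A'\subset A$.
\end{lem}
\begin{proof}
Set $M=ZX$ and $Q=P^{N+r}$. By (c) for $n=N$, there are subobjects $M_0\subset M_1\subset M$ with $M_1/M_0\simeq Q$. By (c) for $n=3N$, the simple object $EQ$ occurs exactly once in $EM$. It thus occurs neither in $EM_0$ nor in $E(M/M_1)$. Consequently, for every $A'\subset A$, the maps
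$$A'M\longleftarrow A'M_1\longrightarrow A'Q$$
become isomorphisms in the quotient category $\CC_{EQ}$. They are natural in $A'$.

By Lemma \ref{lem:stable}, every subobject of $AQ$ is of the form $A'Q$. Hence every subobject of $\overline{AZX}$ is of the form $\overline{A'ZX}$. Given $R\subset AZ$, choose $A'$ with $\overline{RX}=\overline{A'ZX}$. The exact functor $V\mapsto\overline{VX}$ then annihilates $(R+A'Z)/(R\cap A'Z)$. It does not annihilate $EZ$, which is the only composition factor of $AZ$. Thus $R=A'Z$.

The assertion for $ZA$ is proved in the same way with $M=XZ$.
\end{proof}

Comparing subobjects of a triple tensor product is also the method of \cite{KKKO15}, where duals or $R$-matrices are available. Here we use only lengths.

\begin{lem}\label{lem:distinct}
If $K,K'\subset W$ satisfy $W/K\simeq W/K'\simeq E$, then $KZ\neq ZK'$ in $Z^3$. If $I,I'\subset W$ are isomorphic to $E$, then $IZ\neq ZI'$ in $Z^3$.
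\end{lem}
\begin{proof}
Assume that $KZ=ZK'$. Tensoring with $Z$ on the right and on the left, we get $KW=ZK'Z$ and $WK'=ZKZ$ in $Z^4$. Hence
$$KW+WK'=Z(K+K')Z.$$
The quotient of $Z^4$ by the left-hand side is $EE$, which is simple. The quotient by the right-hand side is $0$ if $K\neq K'$. If $K=K'$, it is $ZEZ$, which has length $3$. This is a contradiction. The second assertion is dual to the first.
\end{proof}

\begin{prop}\label{prop:middle}
The object $L$ is neither a subobject nor a quotient of $W$.
\end{prop}
\begin{proof}
By duality, it is enough to exclude $L\subset W$. In that case, $LZ$ and $ZL$ are subobjects of length $2$ of $Z^3$, which has length $4$. Both have the factor $L'$, which occurs only once in $Z^3$. Their intersection is thus non-zero, and their sum lies in a subobject $R$ of length $3$. Lemma \ref{lem:descent}, applied to $A=W/L$, gives $R=KZ=ZK'$ with $W/K\simeq W/K'\simeq E$. This contradicts Lemma \ref{lem:distinct}.
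\end{proof}

\subsection{Evaluation and coevaluation}

By Proposition \ref{prop:middle}, there are a monomorphism $\eta:E\to ZZ$ and an epimorphism $\varepsilon:ZZ\to E$. We have $\varepsilon\eta=0$. Otherwise $E$ would be a direct summand of $W$, and its complement, of length $2$, would have $L$ as a subobject or as a quotient.

\begin{lem}\label{lem:zigzag}
The following morphisms are isomorphisms:
$$\theta=(1_Z\otimes\varepsilon)(\eta\otimes1_Z):EZ\to ZE,\qquad
\theta'=(\varepsilon\otimes1_Z)(1_Z\otimes\eta):ZE\to EZ.$$
\end{lem}
\begin{proof}
Let $I$ be the image of $\eta$ and $K$ the kernel of $\varepsilon$, so that $I\subset K$. By Lemma \ref{lem:distinct},
$$IZ+ZI\simeq S\oplus S,\qquad Z^3/(KZ\cap ZK)\simeq S\oplus S.$$
If $\theta=\theta'=0$, then $IZ+ZI\subset KZ\cap ZK$. The factor $S$ then occurs at least four times in $Z^3$, contradicting \eqref{eq:factors}. Thus one of $\theta$ and $\theta'$ is non-zero, and it is an isomorphism because $EZ$ and $ZE$ are simple. Now
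$$(\theta\otimes1_Z)(1_E\otimes\eta)=(1_Z\otimes\varepsilon\otimes1_Z)(\eta\otimes\eta)=(1_Z\otimes\theta')(\eta\otimes1_E).$$
One of the two outer expressions is a monomorphism, so both are non-zero. Hence both $\theta$ and $\theta'$ are non-zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:obstruction}]
By \eqref{eq:factors}, the object $LZ$ has length $2$ and has $S\simeq EZ$ as a composition factor. Thus $EZ$ is a quotient or a subobject of $LZ$. Passing to the opposite category if necessary, we may assume that there is a non-zero morphism $\varphi:LZ\to EZ$. Set
$$\psi=(\varphi\otimes1_Z)(1_L\otimes\eta):LE\longrightarrow EW.$$
Then
$$(1_{EZ}\otimes\varepsilon)(\psi\otimes1_Z)=(\varphi\otimes1_E)(1_L\otimes\theta),$$
which is non-zero by Lemma \ref{lem:zigzag}. So $\psi\neq0$, and $\psi$ embeds the simple object $LE$ in $EW$. By Lemma \ref{lem:stable}, its image is $EV$ for some $V\subset W$. Comparing classes gives $V\simeq L$, which contradicts Proposition \ref{prop:middle}.
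\end{proof}

\begin{rmq}
Condition (c) cannot be omitted. In characteristic $2$, the simple representations of $\mathbb G_m\rtimes\Z/2\Z$, where $\Z/2\Z$ acts by inversion, have classes $1$ and $T_d(z)$ for $d\ge1$. Thus (a) and (b) hold with $P=\un$.
\end{rmq}

\subsection{The main theorem}

We return to the matrix $B$ of section \ref{section:example}.

\begin{theorem}\label{theorem:main}
No ring $\R$ with $\A(B)\subset\R\subset\U(B)$ has a monoidal categorification, over any field. However, $\U(B)$ has a basis with non-negative structure constants which contains the cluster monomials.
\end{theorem}
\begin{proof}
The second assertion is Proposition \ref{prop:theta}. Assume that $\CC$ is a monoidal categorification of $\R$. Let $P$ and $X$ be objects of classes $\mu=m_1m_2m_3$ and $x_0x_1u_1u_2u_3$. By Proposition \ref{prop:forced}, conditions (a) and (c) of Theorem \ref{theorem:obstruction} hold for large $n$, with $r=0$.

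It remains to check (b). Mutating the initial seed at $m_d$ gives the cluster variable $(1+w_d)/m_d$. Let $P'$ be an object whose class is the product of these three variables. Then
$$[P^nP'^n]=\prod_{d=1}^3(1+w_d)^n$$
is a sum of cluster monomials in which $1$ occurs once. Thus $\overline{P^nP'^n}\simeq\overline\un$ in $\CC_\un$, and the functor $V\mapsto\overline{VP'^n}$ induces a morphism of $k$-algebras $\End(P^n)\to k$. As $P^n$ is simple, $\End(P^n)$ is a division algebra, so it is equal to $k$. This contradicts Theorem \ref{theorem:obstruction}.
\end{proof}

\begin{rmq}
In the proof of the first assertion, mutations at the $m_d$ were used only to check (b). Suppose that we restrict to categories whose simple objects have endomorphism ring $k$. The assertion then also holds for the cluster algebra of rank $5$ obtained by freezing $m_1,m_2,m_3$, whether or not these variables are inverted.
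\end{rmq}

\section{Bracelet bases}\label{section:bracelets}

In Theorem \ref{theorem:main}, every possible basis of simple objects is excluded. In the simply-laced case, the same obstruction excludes one well-known basis.

Consider a connected oriented surface with boundary, without punctures and with at least two marked points. Let $\A$ be its cluster algebra, either coefficient-free or with the boundary segments as frozen variables. Each essential simple closed curve $\gamma$ defines an element $z_\gamma\in\A$. The \emph{bracelet basis} of Musiker, Schiffler and Williams consists of the products of arcs, frozen variables and elements $T_d(z_\gamma)$, taken over pairwise non-crossing curves, in which each closed curve appears in at most one factor \cite{MSW}. Its structure constants are non-negative \cite{Thurston}.

\begin{corol}
Assume that the surface is not a disc. Then $\A$ has no monoidal categorification in which the simple objects have endomorphism ring $k$ and their classes form the bracelet basis.
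\end{corol}
\begin{proof}
As the surface is not a disc, it has a triangulation in which two triangles are glued along two arcs $x_0,x_1$ to form an annulus. Let $c$ be the product of the two remaining sides and let $z$ be the element defined by the core of the annulus. The expansion of $z$ in this triangulation is given by
$$z\,x_0x_1=x_0^2+x_1^2+c.$$
The core does not cross the two sides, so $c^n$ and the $c^nT_d(z)$ are distinct elements of the bracelet basis. Moreover, $c^nx_0^2+c^nx_1^2+c^{n+1}$ is the expansion of $c^nz\,x_0x_1$ in this basis. A categorification as in the statement would thus contradict Theorem \ref{theorem:obstruction}, with $[P]=c$, $[X]=x_0x_1$ and $r=1$.
\end{proof}

For the annulus with one marked point on each boundary component, this shows that the canonical basis of Sherman and Zelevinsky for the Kronecker quiver \cite{SZ} is not the basis of simple objects of such a categorification.

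\begin{thebibliography}{99}

\bibitem{BFZ} A. Berenstein, S. Fomin and A. Zelevinsky, \emph{Cluster algebras III: Upper bounds and double Bruhat cells}, Duke Math. J. 126 (2005).

\bibitem{CW} S. Cautis and H. Williams, \emph{Cluster theory of the coherent Satake category}, J. Amer. Math. Soc. 32 (2019).

\bibitem{Demonet} L. Demonet, \emph{Categorification of skew-symmetrizable cluster algebras}, Algebr. Represent. Theory 14 (2011).

\bibitem{Dupont} G. Dupont, \emph{An approach to non-simply-laced cluster algebras}, J. Algebra 320 (2008).

\bibitem{FZ1} S. Fomin and A. Zelevinsky, \emph{Cluster algebras I: Foundations}, J. Amer. Math. Soc. 15 (2002).

\bibitem{FZ4} S. Fomin and A. Zelevinsky, \emph{Cluster algebras IV: Coefficients}, Compos. Math. 143 (2007).

\bibitem{GHKK} M. Gross, P. Hacking, S. Keel and M. Kontsevich, \emph{Canonical bases for cluster algebras}, J. Amer. Math. Soc. 31 (2018).

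\bibitem{HL} D. Hernandez and B. Leclerc, \emph{Cluster algebras and quantum affine algebras}, Duke Math. J. 154 (2010).

\bibitem{JO} W.-S. Jung and S.-j. Oh, \emph{Folding of cluster algebras}, arXiv:2611.17677.

\bibitem{KKKO15} S.-J. Kang, M. Kashiwara, M. Kim and S.-j. Oh, \emph{Simplicity of heads and socles of tensor products}, Compos. Math. 151 (2015).

\bibitem{KKKO18} S.-J. Kang, M. Kashiwara, M. Kim and S.-j. Oh, \emph{Monoidal categorification of cluster algebras}, J. Amer. Math. Soc. 31 (2018).

\bibitem{KKOP} M. Kashiwara, M. Kim, S.-j. Oh and E. Park, \emph{Monoidal categorification and quantum affine algebras II}, Invent. Math. 236 (2024).

\bibitem{KQ} Y. Kimura and F. Qin, \emph{Graded quiver varieties, quantum cluster algebras and dual canonical basis}, Adv. Math. 262 (2014).

\bibitem{LZ} D. Labardini-Fragoso and A. Zelevinsky, \emph{Strongly primitive species with potentials I: Mutations}, Bol. Soc. Mat. Mex. 22 (2016).

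\bibitem{MSW} G. Musiker, R. Schiffler and L. Williams, \emph{Bases for cluster algebras from surfaces}, Compos. Math. 149 (2013).

\bibitem{Nakajima} H. Nakajima, \emph{Quiver varieties and cluster algebras}, Kyoto J. Math. 51 (2011).

\bibitem{Qin17} F. Qin, \emph{Triangular bases in quantum cluster algebras and monoidal categorification conjectures}, Duke Math. J. 166 (2017).

\bibitem{QinTrop} F. Qin, \emph{Bases for upper cluster algebras and tropical points}, J. Eur. Math. Soc. 26 (2024).

\bibitem{Qin24} F. Qin, \emph{Analogs of the dual canonical bases for cluster algebras from Lie theory}, arXiv:2407.02480.

\bibitem{RS} N. Reading and S. Stella, \emph{Theta functions in acyclic affine type}, arXiv:2603.23429.

\bibitem{SZ} P. Sherman and A. Zelevinsky, \emph{Positivity and canonical bases in rank 2 cluster algebras of finite and affine types}, Mosc. Math. J. 4 (2004).

\bibitem{Thurston} D. P. Thurston, \emph{Positive basis for surface skein algebras}, Proc. Natl. Acad. Sci. USA 111 (2014).

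\end{thebibliography}

\end{document}
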